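\documentclass[a4paper,10pt]{article}

\title{Null Ideals and Fubini's Theorem for Uncountable Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\res}{{\upharpoonright}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\meager}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}

\begin{document}

\maketitle

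\begin{abstract}
We prove in ZFC that, for every uncountable $\kappa=\kappa^{<\kappa}$, the meager ideal is the only Borel generated, translation invariant, $\kappa^+$-complete and $\kappa^+$-cc ideal on $2^\kappa$ that satisfies Fubini's theorem. Hence the failure of Fubini's theorem for Shelah's null ideal cannot be repaired by any other invariant construction. For $\kappa$ inaccessible, Fubini's theorem also fails, with no invariance assumption, whenever $\kappa^\kappa$-bounding is witnessed by a strategy. In the other direction, a diamond principle yields at any inaccessible a ${<}\kappa$-closed, $\kappa^+$-cc and $\kappa^\kappa$-bounding forcing whose ideal does satisfy Fubini's theorem.
\end{abstract}

\section{Introduction}

The attempts to carry Lebesgue measure over to the generalized Cantor space lead to the following question:

\vspace{2mm}

Is there, for some uncountable $\kappa$, an ideal on $2^\kappa$ which is $\kappa^+$-complete, $\kappa^+$-cc and $\kappa^\kappa$-bounding, and which moreover is translation invariant and satisfies Fubini's theorem?

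\vspace{2mm}

Call an ideal with the first three properties, and containing the singletons, a \emph{null ideal}. Shelah \cite{Sh17} constructed one for $\kappa$ weakly compact. His ideal is invariant, but he showed that Fubini's theorem, which is on his list of desired properties, fails for it (see also \cite{BGS21}). For other inaccessibles, random-like forcings were obtained from diamond principles by Friedman and Laguzzi \cite{FL17} and by Cohen and Shelah \cite{CS19}. The latter paper names symmetry as an important property that is still missing. The general problem is recorded in \cite[Question 3.1]{KLLS16}. Recently Agostini, Barrera and Dimonte \cite{ABD26} ruled out a broad class of generalized measures on $2^\kappa$. This does not settle the question, since the known null ideals are not defined from measures.

We show that the answer is no, for every uncountable $\kappa=\kappa^{<\kappa}$. In fact the four properties other than bounding already determine the ideal.

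\begin{itemize}
\item An invariant $\kappa^+$-complete ideal with the Fubini property contains no nonmeager Borel set. If it is also $\kappa^+$-cc, its Borel sets are exactly the meager ones (Theorem \ref{thm:unique}).
\item For $\kappa$ inaccessible, every invariant null ideal $I$ with the zero-one law satisfies $\cov(I)\le\non(I)$ (Corollary \ref{cor:covnon}). So none of these ideals can behave as the Lebesgue null ideal does in the random model.
\end{itemize}

For inaccessible $\kappa$ we then examine what happens when invariance is given up.

\begin{itemize}
\item The Fubini property still fails if bounding is witnessed by a strategy, as it is for any continuous submeasure on $2^\omega$ (Theorem \ref{thm:game}).
\item Nevertheless, the diamond principle used in \cite{FL17} yields a null ideal with the Fubini property (Theorem \ref{thm:diamond}). So Shelah's four requirements of completeness, chain condition, bounding and Fubini can be met together.
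\end{itemize}

In the standard case, Kunen \cite{Ku84} based the common theory of Cohen and random reals on invariance and Fubini's theorem, and asked for further examples. Ros\l anowski and Shelah \cite{RS97} found other invariant ccc ideals. Farah and Zapletal \cite{FZ04} proved that, among suitably definable ccc ideals, only category and measure have the Fubini property. Theorem \ref{thm:unique} is a counterpart of their classification in which invariance replaces definability and the case of measure disappears.

The negative results rest on one feature of $2^\kappa$. For $\delta<\kappa$, every subset of $2^\delta$, however pathological, determines a clopen subset of $2^\kappa$. So Hamel bases and well-orderings can be used level by level to build Borel sets. Both devices are classical sources of nonmeasurable sets (see \cite{Kh04}), and the use of well-orderings against Fubini's theorem goes back to Sierpi\'nski.

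Section \ref{prel} fixes the notation. In section \ref{main} we build the Borel sets that violate Fubini's theorem, and in section \ref{invariant} we derive the uniqueness of the meager ideal. Section \ref{noninvariant} treats ideals that need not be invariant. We close with some open questions.

\section{Preliminaries}\label{prel}

Throughout, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. In particular $\kappa$ is regular.

\begin{itemize}
\item The basic open subsets of $2^\kappa$ are the sets $[s]=\{x: s\subseteq x\}$, for $s\in 2^{<\kappa}$. Finite powers carry the product topology. The \emph{Borel} sets are generated from the open sets by complements and unions of size $\kappa$. A set is \emph{meager} if it is a union of $\kappa$ nowhere dense sets, and $\meager$ is the ideal of meager sets. The Baire category theorem holds, and Borel sets have the Baire property (see \cite{HS01}).

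\item For $A\subseteq 2^\kappa\times2^\kappa$ we write $A_x=\{y:(x,y)\in A\}$ and $A^y=\{x:(x,y)\in A\}$. By $\limsup_\xi E_\xi$ we mean the set of points lying in $E_\xi$ for unboundedly many $\xi<\kappa$.

\item For $\delta\le\kappa$, the set $2^\delta$ is a vector space over $\mathbb Z_2$ under coordinatewise addition. $Q$ is the subgroup of eventually zero elements of $2^\kappa$. It has size $\kappa$.

\item For each $\delta<\kappa$ fix a basis of $2^\delta$, indexed by an ordinal $\le\kappa$. For $t\in2^\delta$, let $\supp(t)$ be the finite set of indices in the expansion of $t$. Let $\rk(t)$ be the least $\eta$ with $\supp(t)\subseteq\eta$. We have $\supp(s+t)=\supp(s)\mathbin{\triangle}\supp(t)$. Hence $\rk(s+t)\le\max(\rk(s),\rk(t))$, and two of the three ordinals $\rk(s)$, $\rk(t)$, $\rk(s+t)$ are always equal.

\item A \emph{$\kappa^+$-ideal} is a proper ideal $I$ of subsets of $2^\kappa$ that is closed under unions of size $\kappa$. We write $\forall^I x\,\varphi(x)$, or say that \emph{almost all} $x$ satisfy $\varphi$, if $\{x:\neg\varphi(x)\}\in I$. As usual, $\cov(I)$ is the least number of members of $I$ covering $2^\kappa$, and $\non(I)$ is the least size of a set not in $I$.
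\end{itemize}

\begin{definition}
Let $I$ be a $\kappa^+$-ideal.
\begin{enumerate}
\item $I$ is \emph{invariant} if $Y+c\in I$ for all $Y\in I$ and $c\in2^\kappa$.
\item $I$ is \emph{$\kappa^+$-cc} if every family of Borel sets not in $I$, with pairwise intersections in $I$, has size at most $\kappa$.
\item $I$ is \emph{bounding} if, whenever $B\notin I$ and $B=\bigcup_{\eta<\kappa}B_{\xi,\eta}$ for each $\xi<\kappa$, with all these sets Borel, there is $f\in\kappa^\kappa$ such that $\bigcap_{\xi}\bigcup_{\eta<f(\xi)}B_{\xi,\eta}\notin I$.
\item $I$ has the \emph{Fubini property} if for every $n$ and every Borel $A\subseteq(2^\kappa)^n$ the truth of
\[
\forall^I x_1\cdots\forall^I x_n\ (x_1,\dots,x_n)\notin A
\]
does not depend on the order of the quantifiers. The case $n=2$ is the \emph{planar} Fubini property.
\item $I$ is a \emph{null ideal} if it contains the singletons, is $\kappa^+$-cc and is bounding.
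\end{enumerate}
\end{definition}

The ideal $\meager$ is invariant and $\kappa^+$-cc. It has the Fubini property by the usual proof of the Kuratowski--Ulam theorem.

\begin{remark}\label{rem:orth}
Every null ideal $I$ contains a comeager set. Indeed, let $B\notin I$ be Borel. As $Q\in I$, we may assume $B\cap Q=\emptyset$. Bounding, applied to the sets $B_{\xi,\eta}=\{x\in B:\eta\ge\xi\text{ and }x(\eta)=1\}$, gives a nowhere dense Borel subset of $B$ that is not in $I$. Now take a maximal family of nowhere dense Borel sets not in $I$ with pairwise intersections in $I$. It has size at most $\kappa$, so its union is a meager Borel set, and by maximality the complement of the union is in $I$.
\end{remark}

\section{The main construction}\label{main}

In this section $I$ is an invariant $\kappa^+$-ideal that contains a comeager set. We show that $I$ does not have the Fubini property. The first step converts a rule for guessing initial segments of $x$ from those of $\vec y$ into a member of $I$ that depends on $\vec y$ in a Borel way.

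Call $h:2^{<\kappa}\to\kappa$ a \emph{gauge} if, for all $\delta,\eta<\kappa$, fewer than $\kappa$ many $t\in2^\delta$ have $h(t)\le\eta$. The function $\rk$ is a gauge. If $\kappa$ is inaccessible, so is the constant function $0$. For a tuple $\vec t\in(2^\delta)^n$, let $h(\vec t\,)$ be the maximum of $h$ on its entries. Tuples are restricted coordinatewise.

\begin{lemma}\label{lem:guess}
Let $h$ be a gauge, $1\le n<\omega$ and $\mu<\kappa$. Suppose that for all $\ell<\kappa$ and $\vec t\in(2^\ell)^n$ we are given a nonempty set $Z(\vec t\,)\subseteq2^\ell$ of size at most $\mu$. Then there are a function $g:\kappa\times\kappa\to\kappa$ and a Borel set $A\subseteq(2^\kappa)^n\times2^\kappa$ such that:
\begin{enumerate}
\item[(a)] $\{x:(\vec y,x)\in A\}\in I$ for every $\vec y$;
\item[(b)] $(\vec y,x)\in A$ whenever stationarily many $\delta<\kappa$ satisfy
\[
h(x\res\delta)\le h(\vec y\res\delta)\quad\text{and}\quad x\res\ell\in Z(\vec y\res\ell),\quad\text{where }\ell=g(\delta,h(\vec y\res\delta)).
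\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix dense open sets $U_\alpha$, $\alpha<\kappa$, whose intersection is in $I$. For $s\in2^{<\kappa}$ choose $F(s)\in 2^{<\kappa}$ extending $s$ with $[F(s)]\subseteq\bigcap_{\alpha\le|s|}U_\alpha$. Then
\[
N:=\{x: F(x\res\delta)\subseteq x\text{ for unboundedly many }\delta\}
\]
is a Borel set in $I$. Write $Z(\vec t\,)=\{z_i(\vec t\,):i<\mu\}$.

The function $g$ will satisfy $g(\delta,\eta)>\delta$. It attaches to each $\vec y$ a club $C(\vec y)=\{\delta_\xi:\xi<\kappa\}$, where $\delta_0=0$, $\delta_{\xi+1}=g(\delta_\xi,h(\vec y\res\delta_\xi))$, and suprema are taken at limits. Whether $\delta\in C(\vec y)$ depends only on $\vec y\res\delta$ and on $g\res(\delta\times\kappa)$. When it does hold, call $\vec y\res\delta$ a \emph{checkpoint}.

By recursion on $\delta$ we define $c_i(\vec t\,)\in2^\delta$, for $i<\mu$ and checkpoints $\vec t$ of length $\delta$, and then $g(\delta,\cdot)$.

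\begin{enumerate}
\item If $\delta=0$, or $\vec t$ is a limit of shorter checkpoints, let $c_i(\vec t\,)$ be the union of the values of $c_i$ at the checkpoints below $\vec t$.

\item Otherwise there is a longest checkpoint $\vec r$ properly below $\vec t$. Let $\gamma$ be its length, so that $\delta=g(\gamma,h(\vec r\,))$, and put $s=z_i(\vec t\,)\res\gamma$. If $h(s)\le h(\vec r\,)$, then $F(s+c_i(\vec r\,))$ has length at most $\delta$, by step 3 at stage $\gamma$. It extends $s+c_i(\vec r\,)$, so we can choose $c_i(\vec t\,)\supseteq c_i(\vec r\,)$ with
\begin{equation}\label{eq:hit}
F(s+c_i(\vec r\,))\subseteq z_i(\vec t\,)+c_i(\vec t\,).
\end{equation}
If $h(s)>h(\vec r\,)$, take any extension of $c_i(\vec r\,)$ of length $\delta$.

\item For $\eta<\kappa$, let $g(\delta,\eta)>\delta$ bound the lengths of all $F(s+c_i(\vec t\,))$ such that $i<\mu$, $s\in2^\delta$, $\vec t$ is a checkpoint of length $\delta$, and $h(s),h(\vec t\,)\le\eta$. There are fewer than $\kappa$ of these, since $h$ is a gauge.
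\end{enumerate}

Put $c_i(\vec y)=\bigcup_{\delta\in C(\vec y)}c_i(\vec y\res\delta)$. This is a continuous function of $\vec y$. So
\[
A:=\{(\vec y,x):x+c_i(\vec y)\in N\text{ for some }i<\mu\}
\]
is Borel, and (a) holds by invariance.

Assume the hypothesis of (b). Unboundedly many $\delta\in C(\vec y)$ satisfy it. Since $\mu<\kappa$, there is a single $i$ such that $x\res\ell=z_i(\vec y\res\ell)$ for unboundedly many of these $\delta$. For each such $\delta$, apply \eqref{eq:hit} with $\vec r=\vec y\res\delta$ and $\vec t=\vec y\res\ell$. It gives $F((x+c_i(\vec y))\res\delta)\subseteq x+c_i(\vec y)$. Hence $x+c_i(\vec y)\in N$.
\end{proof}

For $s,t\in2^\ell$, let $\Sp(s,t)$ be the finite set of all $r\in2^\ell$ with $\supp(r)\subseteq\supp(s)\cup\supp(t)$.

\begin{lemma}\label{lem:delta}
Let $\ell<\kappa$, let $J$ be an uncountable set of ordinals, and let $t_\alpha\in2^\ell$ for $\alpha\in J$. Then there are $\alpha<\beta<\gamma$ in $J$ with $t_\beta\in\Sp(t_\alpha,t_\beta+t_\gamma)$.
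\end{lemma}

\begin{proof}
By the $\Delta$-system lemma, choose $\alpha<\beta<\gamma$ so that the three supports have the same pairwise intersection. If an element of $\supp(t_\beta)$ lies in $\supp(t_\gamma)$, then it lies in $\supp(t_\alpha)$. If not, it lies in $\supp(t_\beta+t_\gamma)$.
\end{proof}

We now distinguish three cases. In the inaccessible case the failure is especially strong.

\begin{proposition}\label{prop:inacc}
If $\kappa$ is inaccessible, there is a Borel set $E\subseteq2^\kappa\times2^\kappa$ such that $E_u\in I$ for all $u$, while $E^x\notin I$ for almost all $x$. In particular the planar Fubini property fails.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:guess} with $h=0$, $n=2$, $\mu=\omega$ and $Z=\Sp$. We first claim that for every sequence $\langle x_\alpha:\alpha<\omega_1\rangle$ in $2^\kappa$,
\begin{equation}\label{eq:triple}
(x_\alpha,\ x_\beta+x_\gamma,\ x_\beta)\in A\quad\text{for some }\alpha<\beta<\gamma.
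\end{equation}
Indeed, for each $\delta$ apply Lemma \ref{lem:delta} to the sequences $x_\alpha\res g(\delta,0)$. As $\omega_1<\kappa$, one triple is obtained for stationarily many $\delta$. Then (b) gives \eqref{eq:triple}.

Put $H(z,x)=\{u:(z,u,x)\in A\}$. Try to choose $x_\gamma$ by recursion on $\gamma<\omega_1$ so that
\begin{enumerate}
\item[(i)] $H(x_\alpha,x_\gamma)\in I$ for all $\alpha<\gamma$;
\item[(ii)] $x_\gamma\notin x_\beta+H(x_\alpha,x_\beta)$ for all $\alpha<\beta<\gamma$.
\end{enumerate}
Requirement (ii) says that $(x_\alpha,x_\beta+x_\gamma,x_\beta)\notin A$. So by \eqref{eq:triple} we reach a stage $\gamma<\omega_1$ at which no choice is possible. By invariance and (i) at the earlier stages, almost every point satisfies (ii) at stage $\gamma$. Hence for almost every $x$ there is $\alpha<\gamma$ with $H(x_\alpha,x)\notin I$. Let
\[
E:=\{(u,x):(x_\alpha,u,x)\in A\text{ for some }\alpha<\gamma\}.
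\]
Then $E^x\notin I$ for almost all $x$, and $E_u\in I$ for all $u$ by (a).
\end{proof}

\begin{proposition}\label{prop:succ}
If $\kappa$ is a successor cardinal, then the planar Fubini property fails.
\end{proposition}

\begin{proof}
Let $\kappa=\mu^+$. Apply Lemma \ref{lem:guess} with $h=\rk$, $n=1$ and
\[
Z(t)=\{s\in2^{|t|}:\rk(s)\le\rk(t)\}.
\]
This set has size at most $\mu$. Let $R$ be the union of $A$ and its transpose. We claim that for all $x,y$,
\begin{equation}\label{eq:schur}
(x,y)\in R\quad\text{or}\quad(x,x+y)\in R\quad\text{or}\quad(y,x+y)\in R.
\end{equation}
Fix $\delta$. Two entries $a,b$ of the triple $(x,y,x+y)$ satisfy $\rk(a\res\delta)=\rk(b\res\delta)$. Call this value $\eta$, and let $\ell=g(\delta,\eta)$. Exchanging $a$ and $b$ if necessary, we have $a\res\ell\in Z(b\res\ell)$. One of the six possible choices of $a$ and $b$ is made for stationarily many $\delta$. For this choice $(b,a)\in A$ by (b), which proves \eqref{eq:schur}.

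Suppose that the planar Fubini property holds. By (a), $A^x\in I$ for almost all $x$, and so $R_x\in I$ for almost all $x$. Using invariance we get
\[
\forall^Ix\,\forall^Iy\ (x,y)\notin R\qquad\text{and}\qquad\forall^Ix\,\forall^Iy\ (x,x+y)\notin R.
\]
Renaming the variables in the second statement gives $\forall^Iy\,\forall^Ix\ (y,x+y)\notin R$. By the Fubini property the quantifiers here can be exchanged. So some pair $(x,y)$ falsifies all three alternatives of \eqref{eq:schur}, a contradiction.
\end{proof}

The remaining cardinals are weakly but not strongly inaccessible. For them we use four variables.

\begin{proposition}\label{prop:limit}
If $\kappa>\omega_2$, then the Fubini property fails.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:guess} with $h=\rk$, $n=3$, $\mu=\omega$ and $Z(r,s,t)=\Sp(s,t)$. Put
\[
B:=\{(w,z,x,y):(w,z,x+y,x)\in A\}.
\]
We claim that for every sequence $\langle x_\alpha:\alpha<\omega_2\rangle$ there are distinct indices $\epsilon,\alpha,\beta,\gamma$ with $(x_\epsilon,x_\alpha,x_\beta,x_\gamma)\in B$.

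Fix $\delta$. Well-order the indices so that $\rk(x_\alpha\res\delta)$ is nondecreasing. Let $\epsilon$ be the index in position $\omega_1$, and let $J$ be the set of its predecessors. Put $\eta=\rk(x_\epsilon\res\delta)$ and $\ell=g(\delta,\eta)$. Lemma \ref{lem:delta}, applied at level $\ell$, gives distinct $\alpha,\beta,\gamma\in J$ with $x_\beta\res\ell\in\Sp(x_\alpha\res\ell,(x_\beta+x_\gamma)\res\ell)$. For $\vec y=(x_\epsilon,x_\alpha,x_\beta+x_\gamma)$ we have $\rk(x_\beta\res\delta)\le\eta=\rk(\vec y\res\delta)$. Thus $\delta$ satisfies the condition in (b) for $(\vec y,x_\beta)$. As $\omega_2<\kappa$, one quadruple works for stationarily many $\delta$, and the claim follows.

Suppose that the Fubini property holds. For fixed $w$ and $z$, (a) gives $\forall^Iu\,\forall^Ix\ (w,z,u,x)\notin A$. Exchanging the quantifiers and using invariance,\[
\forall^Iw\,\forall^Iz\,\forall^Ix\,\forall^Iy\ (w,z,x,y)\notin B.
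\]
By the Fubini property, the same holds for the union $B^*$ of all images of $B$ under permutations of the coordinates. Call $(v_1,\dots,v_k)$, with $k\le4$, \emph{good} if $\forall^Iv_{k+1}\cdots\forall^Iv_4\ (v_1,\dots,v_4)\notin B^*$. The empty tuple is good, and a good tuple of length less than $4$ stays good when almost any point is appended. So we can choose $\langle x_\alpha:\alpha<\omega_2\rangle$ by recursion, avoiding at most $\aleph_1$ members of $I$ at each step, so that all its subsequences of length at most $4$ are good. This contradicts the claim.
\end{proof}

\section{Ideals and invariance}\label{invariant}

We can now prove the main result.

\begin{theorem}\label{thm:unique}
Let $\kappa=\kappa^{<\kappa}$ be uncountable, and let $I$ be an invariant $\kappa^+$-ideal on $2^\kappa$ with the Fubini property. Then:
\begin{enumerate}
\item every Borel set in $I$ is meager;
\item if $I$ is $\kappa^+$-cc, then $I$ and $\meager$ contain the same Borel sets.
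\end{enumerate}
If $\kappa$ is inaccessible or a successor, the planar Fubini property suffices.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:inacc}--\ref{prop:limit}, no invariant $\kappa^+$-ideal with the assumed form of the Fubini property contains a comeager set.

1. A nonmeager Borel set $Y\in I$ would be comeager in some $[s]$. Then $Y+Q$ would be a comeager set in $I$.

2. Suppose that some meager Borel set is not in $I$. Take a maximal family of such sets with pairwise intersections in $I$, and let $M$ be its union. By the chain condition $M$ is a meager Borel set. Also $M\notin I$, and $Y\setminus M\in I$ for every meager Borel set $Y$. In particular $(M+c)\setminus M\in I$ for every $c$. Translating by $c$, we get $M\setminus(M+c)\in I$ as well. It follows that
\[
J:=\{Y:Y\cap M\in I\}
\]
is an invariant $\kappa^+$-ideal. For any order of the quantifiers,
\[
\forall^Jx_1\cdots\forall^Jx_n\ \vec x\notin A\iff\forall^Ix_1\cdots\forall^Ix_n\ \vec x\notin A\cap M^n.
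\]
So $J$ inherits the Fubini property from $I$ in each dimension. But $J$ contains the comeager set $2^\kappa\setminus M$, a contradiction.
\end{proof}

Together with Remark \ref{rem:orth}, this answers the question in the introduction.

\begin{corollary}
For uncountable $\kappa=\kappa^{<\kappa}$, no invariant null ideal on $2^\kappa$ has the Fubini property.
\end{corollary}

Say that $I$ satisfies the \emph{zero-one law} if every Borel set $B$ with $B+Q=B$ is in $I$ or has its complement in $I$. For Shelah's ideal the next inequality is known; see \cite{Sh17,BGS21}.

\begin{corollary}\label{cor:covnon}
Let $\kappa$ be inaccessible, and let $I$ be an invariant null ideal that satisfies the zero-one law. Then $\cov(I)\le\non(I)$.
\end{corollary}

\begin{proof}
By Remark \ref{rem:orth}, we can take $E$ as in Proposition \ref{prop:inacc}. Put $G=\{(u+q,x):(u,x)\in E,\ q\in Q\}$. Then $G_u\in I$ for all $u$. By the zero-one law, for almost all $x$ the complement of $G^x=E^x+Q$ is in $I$. Let $X\notin I$, so that $X$ is infinite. For almost all $x$, the set $X$ meets $G^x$. Hence the sets $G_u$, for $u\in X$, and one further member of $I$ cover $2^\kappa$.
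\end{proof}

\section{Ideals without invariance}\label{noninvariant}

From now on $\kappa$ is inaccessible.

\paragraph{Strategies.}
Let $I$ be a $\kappa^+$-ideal. Call a decreasing sequence $\langle B_\eta:\eta<\kappa\rangle$ of Borel sets \emph{vanishing} if its intersection is in $I$.

\begin{definition}
The \emph{bounding game} for $I$ has $\kappa$ rounds. In round $\xi$ the first player presents a vanishing sequence, and the second player picks one of its terms, $P_\xi$. The second player wins if $\limsup_\xi P_\xi\in I$.
\end{definition}

This is a version of the weak distributivity game; for that game and its relation to submeasures see \cite{BJ06}. For Lebesgue measure, or for any continuous submeasure, the second player wins the game of length $\omega$ by picking a term of measure less than $2^{-n}$ in round $n$. In the same way, any notion of size on $2^\kappa$ that tends to zero along vanishing sequences and obeys a Borel--Cantelli lemma gives a winning strategy.

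\begin{theorem}\label{thm:game}
Let $I$ be a $\kappa^+$-ideal containing the singletons. If the second player has a winning strategy in the bounding game for $I$, then the planar Fubini property fails.
\end{theorem}

\begin{proof}
Call a family of Borel sets a \emph{neighborhood} if it is closed under Borel subsets and contains a term of every vanishing sequence. An intersection of fewer than $\kappa$ neighborhoods is a neighborhood. Fix a well-ordering $\prec$ of each $2^\delta$, $\delta<\kappa$. For $Y\subseteq2^\delta$ put $O(Y)=\bigcup_{s\in Y}[s]$ and $Y_{\prec s}=\{t\in Y:t\prec s\}$.

We claim that there is a neighborhood $\UU$ with the following property:
\begin{itemize}
\item[$(*)$] for every neighborhood $\VV$ and $\gamma<\kappa$, there are $\delta>\gamma$ and $Y\subseteq2^\delta$ such that $O(Y)\notin\UU$, while $O(Y_{\prec s})\in\VV$ for all $s\in Y$.
\end{itemize}
Suppose not. Let $\UU_0$ be the neighborhood of all Borel sets other than $2^\kappa$. Given $\UU_n$, let $\UU_{n+1}$ and $\gamma_n$ witness that $(*)$ fails for $\UU_n$. Fix $\delta<\kappa$ above all $\gamma_n$. Let $Y$ be an initial segment of $(2^\delta,\prec)$. If $O(Y_{\prec s})\in\bigcap_n\UU_n$ for all $s\in Y$, then $O(Y)\in\bigcap_n\UU_n$, by the choice of the $\UU_{n+1}$. By transfinite induction, $O(Y)\in\bigcap_n\UU_n$ for all initial segments $Y$, including $Y=2^\delta$. So $2^\kappa\in\UU_0$, which is absurd.

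Fix $\UU$ as in $(*)$, and fix a winning strategy. We define increasing ordinals $\delta_\xi$ and sets $Y_\xi\subseteq2^{\delta_\xi}$, for $\xi<\kappa$. At the same time we define, for each $x\in2^\kappa$, a play that follows the strategy and whose rounds up to and including $\xi$ depend only on $x\res\delta_\xi$.

At stage $\xi$ let $\gamma=\sup_{\zeta<\xi}\delta_\zeta$. At most $2^{|\gamma|}<\kappa$ positions have been reached. For each such position $p$, the Borel subsets of the strategy's possible answers at $p$ form a neighborhood. Let $\VV$ be the intersection of these neighborhoods, and choose $\delta_\xi$ and $Y_\xi$ by $(*)$. Put
\[
E_\xi(x):=\begin{cases}O((Y_\xi)_{\prec x\res\delta_\xi})&\text{if }x\res\delta_\xi\in Y_\xi,\\ \emptyset&\text{otherwise.}\end{cases}
\]
Since $E_\xi(x)\in\VV$, we can continue the play for $x$ by a move, depending only on $x\res\delta_\xi$, whose answer contains $E_\xi(x)$.

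The set $A:=\{(x,y):y\in\limsup_\xi E_\xi(x)\}$ is Borel. As the strategy is winning, $A_x\in I$ for every $x$. On the other hand, for every unbounded $a\subseteq\kappa$,
\[
L_a:=\limsup_{\xi\in a}O(Y_\xi)\notin I.
\]
Otherwise the sets $\bigcup_{\xi\in a\setminus\eta}O(Y_\xi)$, $\eta<\kappa$, would form a vanishing sequence, and some $O(Y_\xi)$ would be in $\UU$.

If the planar Fubini property holds, we can pick $x\in L_\kappa$ with $A^x\in I$. Let $a=\{\xi:x\res\delta_\xi\in Y_\xi\}$, and pick $y\in L_a\setminus(A_x\cup A^x\cup\{x\})$. For unboundedly many $\xi$, the sequences $x\res\delta_\xi$ and $y\res\delta_\xi$ are distinct members of $Y_\xi$. For each such $\xi$ we have $y\in E_\xi(x)$ or $x\in E_\xi(y)$. Hence $y\in A_x\cup A^x$, a contradiction.
\end{proof}

\paragraph{A symmetric forcing.}
We now construct a null ideal with the Fubini property. The construction follows that of Friedman and Laguzzi \cite{FL17}, which adapts Jensen's forcing \cite{J70}. The change is that we seal dense subsets of all finite powers, so that distinct branches become mutually generic. For $\kappa=\omega$ this idea appears in \cite{KL17}.

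By a \emph{tree} we mean a $\kappa$-Sacks tree in the sense of Kanamori \cite{Ka80}. This is a nonempty set $T\subseteq2^{<\kappa}$ such that:
\begin{itemize}
\item $T$ is closed under initial segments and under unions of increasing ${<}\kappa$-sequences;
\item every node has a splitting extension;
\item the union of an increasing ${<}\kappa$-sequence of splitting nodes is splitting.
\end{itemize}
Trees are ordered by inclusion. The intersection of a decreasing ${<}\kappa$-sequence of trees is a tree \cite{Ka80}. We write $[T]$ for the set of branches of $T$; every node lies on a branch. For $t\in T$, the \emph{cone} $T_t$ consists of the nodes of $T$ comparable with $t$. The \emph{stem} of $T$ is its shortest splitting node. For a tuple of trees, $[\vec T]=[T_1]\times\dots\times[T_n]$.

A family of trees is \emph{full} if it is closed under cones and under intersections of decreasing ${<}\kappa$-sequences. A family of size $\kappa$ generates a full family of size $\kappa$. A family $\mathcal E$ \emph{covers} a tree $S$ if there is $\gamma<\kappa$ such that each cone $S_s$, for $s\in S\cap2^\gamma$, is contained in a member of $\mathcal E$. In that case $\mathcal E$ also covers every subtree of $S$.

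\begin{lemma}\label{lem:fusion}
Let $\PP$ be a full family of size $\kappa$. Let $\DD$ consist of at most $\kappa$ sets, each open dense in some finite power of $\PP$. Then there is a family $\TT$ of at most $\kappa$ trees such that:
\begin{enumerate}
\item[(i)] every member of $\PP$ contains a member of $\TT$;
\item[(ii)] every $D\in\DD$ with $D\subseteq\PP$ covers every member of $\TT$;
\item[(iii)] if $D\in\DD$ and $D\subseteq\PP^n$, then every $n$-tuple of distinct points of $\bigcup_{S\in\TT}[S]$ lies in $[\vec T]$ for some $\vec T\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $\PP=\{T^\zeta:\zeta<\kappa\}$ and $\DD\cup\{\PP\}=\{D_\beta:\beta<\kappa\}$. By recursion on the length of $\sigma\in2^{<\kappa}$ we define $T(\zeta,\sigma)\in\PP$, with stem $s(\zeta,\sigma)$. Start with $T(\zeta,\emptyset)=T^\zeta$, and take intersections at limits. By the closure of the splitting nodes, the stem at a limit is the union of the earlier stems.

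For $\sigma\in2^\xi$ and $i<2$, first let $T(\zeta,\sigma^\frown i)$ be the cone of $T(\zeta,\sigma)$ at $s(\zeta,\sigma)^\frown i$. Then shrink the trees $T(\zeta,\tau)$, for $\zeta\le\xi$ and $\tau\in2^{\xi+1}$, so that the following holds: if $\beta\le\xi$ and $D_\beta\subseteq\PP^n$, then the trees at any $n$ distinct such indices $(\zeta,\tau)$ form a tuple in $D_\beta$. This involves fewer than $\kappa$ tasks. They can be handled one after another, since $\PP$ is full and the $D_\beta$ are open dense.

Let $S^\zeta$ be the downward closure of $\{s(\zeta,\sigma):\sigma\in2^{<\kappa}\}$, and let $\TT=\{S^\zeta:\zeta<\kappa\}$. Each $S^\zeta$ is a tree, and its cone at $s(\zeta,\sigma)$ is contained in $T(\zeta,\sigma)$. This gives (i). For (ii), given $D_\beta$ and $S^\zeta$, take $\xi\ge\beta,\zeta$, and take $\gamma$ above the lengths of all $s(\zeta,\tau)$ with $\tau\in2^{\xi+1}$. For (iii), every branch of $S^\zeta$ has the form $\bigcup_\xi s(\zeta,b\res\xi)$ for some $b\in2^\kappa$, and it lies in every $[T(\zeta,b\res\xi)]$. Distinct points come from distinct pairs $(\zeta,b)$. For all large $\xi$, the pairs $(\zeta,b\res(\xi+1))$ are then distinct too.
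\end{proof}

Assume $\Diamond_{\kappa^+}(S^{\kappa^+}_\kappa)$, where $S^{\kappa^+}_\kappa=\{\lambda<\kappa^+:\mathrm{cf}(\lambda)=\kappa\}$. This holds in $L$, for instance. It implies $2^\kappa=\kappa^+$, so we can write $H(\kappa^+)$ as a continuous increasing union of sets $H_\lambda$ of size $\kappa$, for $\lambda<\kappa^+$. Fix sets $W_{\lambda,\xi}\subseteq H_\lambda$, for $\lambda\in S^{\kappa^+}_\kappa$ and $\xi<\kappa$, with the following guessing property. For any $W_\xi\subseteq H(\kappa^+)$, $\xi<\kappa$, there are stationarily many $\lambda\in S^{\kappa^+}_\kappa$ such that $W_\xi\cap H_\lambda=W_{\lambda,\xi}$ for all $\xi$.

We define full families $\F_\lambda$ of size $\kappa$, and families $\TT_\lambda$, by recursion on $\lambda<\kappa^+$.

\begin{enumerate}
\item $\F_0$ is the full family generated by the tree $2^{<\kappa}$.
\item Given $\F_\lambda$, consider the sets
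\[
D_{\alpha,\lambda}:=\{T\in\F_\lambda:T\subseteq S\text{ for some }S\in\TT_\alpha\},\qquad\alpha<\lambda,
\]
and, if $\mathrm{cf}(\lambda)=\kappa$, also the sets $W_{\lambda,\xi}$. Let $\DD_\lambda$ consist of those among them that are open dense in a finite power of $\F_\lambda$. Obtain $\TT_\lambda$ from $\F_\lambda$ and $\DD_\lambda$ by Lemma \ref{lem:fusion}. Let $\F_{\lambda+1}$ be the full family generated by $\F_\lambda\cup\TT_\lambda$.
\item For limit $\lambda$, $\F_\lambda$ is the full family generated by $\bigcup_{\alpha<\lambda}\F_\alpha$. If $\mathrm{cf}(\lambda)=\kappa$, this is just the union.
\end{enumerate}

Let $\F=\bigcup_{\lambda<\kappa^+}\F_\lambda$, which is full, and let $X_\lambda=\bigcup_{S\in\TT_\lambda}[S]$. As in \cite{FL17}, let $I_\F$ consist of the sets $Y\subseteq2^\kappa$ such that $\{T\in\F:[T]\cap Y=\emptyset\}$ is dense in $\F$.

\begin{proposition}\label{prop:seal}
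The construction has the following two properties.
\begin{itemize}
\item[(P1)] For each $\alpha<\kappa^+$, every $T\in\F$ has an extension in $\F$ that is contained in a member of $\TT_\alpha$. Hence $2^\kappa\setminus X_\alpha\in I_\F$.
\item[(P2)] If $D_\xi$ is open dense in $\F^{n_\xi}$ for each $\xi<\kappa$, then there are unboundedly many $\lambda$ such that $D_\xi\cap\F_\lambda^{n_\xi}\in\DD_\lambda$ for all $\xi$.
\end{itemize}
\end{proposition}

\begin{proof}
For P1, fix $\alpha$. Let $K$ be the family of trees that belong to $\F_\alpha$ or are covered by $\TT_\alpha$. This family is full and contains $\TT_\alpha$, so $\F_{\alpha+1}\subseteq K$.

Suppose that $\lambda>\alpha$ and $\F_\lambda\subseteq K$. Then $D_{\alpha,\lambda}$ is open dense in $\F_\lambda$: a tree in $\F_\alpha$ contains a member of $\TT_\alpha$, and a tree covered by $\TT_\alpha$ has a cone in $D_{\alpha,\lambda}$. So $D_{\alpha,\lambda}\in\DD_\lambda$. By Lemma \ref{lem:fusion}(ii) we get $\TT_\lambda\subseteq K$, and hence $\F_{\lambda+1}\subseteq K$. At limits we use that $K$ is full. By induction, $D_{\alpha,\lambda}$ is dense in $\F_\lambda$ for all $\lambda>\alpha$.

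For P2, note that for all $\lambda\in S^{\kappa^+}_\kappa$ in some club, and all $\xi$, we have $D_\xi\cap H_\lambda=D_\xi\cap\F_\lambda^{n_\xi}$, and this set is open dense in $\F_\lambda^{n_\xi}$. Now apply the guessing property.
\end{proof}

\begin{theorem}\label{thm:diamond}
Let $\kappa$ be inaccessible and assume $\Diamond_{\kappa^+}(S^{\kappa^+}_\kappa)$. Then $\F$ is ${<}\kappa$-closed, $\kappa^+$-cc and $\kappa^\kappa$-bounding, and $I_\F$ is a null ideal with the Fubini property.
\end{theorem}

\begin{proof}
\emph{The forcing.} $\F$ is ${<}\kappa$-closed because it is full.

Let $\mathcal A$ be a maximal antichain, and let $D$ be the set of conditions below some member of $\mathcal A$. Take $\lambda$ for $D$ by P2. By P1 and Lemma \ref{lem:fusion}(ii), $D\cap\F_\lambda$ is predense in $\F$. Each of its $\kappa$ elements is compatible with only one member of $\mathcal A$. So $|\mathcal A|\le\kappa$.

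By P2 and Lemma \ref{lem:fusion}(i) and (ii), we also have:
\begin{itemize}
\item[$(\dagger)$] for every $T\in\F$ and all open dense $D_\xi\subseteq\F$, $\xi<\kappa$, there is $S\subseteq T$ in $\F$ that is covered by every $D_\xi$.
\end{itemize}
The cones of $S$ at a fixed level form a maximal antichain below $S$ of size less than $\kappa$. Applying $(\dagger)$ to the sets of conditions that decide $\dot f(\xi)$, for a name $\dot f$ for an element of $\kappa^\kappa$, we see that $\F$ is $\kappa^\kappa$-bounding.

\emph{Completeness.} Clearly $I_\F$ is an ideal, it contains the singletons, and $[T]\notin I_\F$ for $T\in\F$. Given $Y_\xi\in I_\F$ for $\xi<\kappa$, apply P2 to the sets $\{T:[T]\cap Y_\xi=\emptyset\}$. By Lemma \ref{lem:fusion}(iii), some $X_\lambda$ is disjoint from every $Y_\xi$. By P1, $\bigcup_\xi Y_\xi\in I_\F$.

\emph{The Fubini property.} Call $A\subseteq(2^\kappa)^n$ \emph{small} if there is a set $X$ with $2^\kappa\setminus X\in I_\F$ such that $A$ contains no tuple of distinct points of $X$. Small sets are closed under unions of size $\kappa$. For $n=1$ they are the members of $I_\F$. We prove two claims.
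\begin{enumerate}
\item[(A)] If $D=\{\vec T\in\F^n:[\vec T]\cap A\text{ is small}\}$ is dense, then $A$ is small.
\item[(B)] If $A$ is Borel, then every $\vec T\in\F^n$ has an extension $\vec S$ such that $[\vec S]\cap A$ or $[\vec S]\setminus A$ is small.
\end{enumerate}
For (A), take $\lambda$ for $D$ by P2. By P1 and Lemma \ref{lem:fusion}(iii), the $\kappa$ sets $[\vec T]$, for $\vec T\in D\cap\F_\lambda^n$, cover $(2^\kappa)^n$ up to a small set. Each of them meets $A$ in a small set.

Claim (B) holds for basic open sets, by passing to cones, and it is preserved under complements. Suppose that it holds for $A_\xi$, $\xi<\kappa$. Let $A=\bigcup_\xi A_\xi$ and fix $\vec T$. If $[\vec S]\setminus A_\xi$ is small for some $\xi$ and some $\vec S\le\vec T$, we are done. Otherwise, for each $\xi$, the tuples $\vec S$ with $[\vec S]\cap A_\xi$ small are dense below $\vec T$. Any tuple not below $\vec T$ can be extended, by taking a cone, to some $\vec S$ with $[\vec S]\cap[\vec T]=\emptyset$. So (A) shows that each $[\vec T]\cap A_\xi$ is small. Hence $[\vec T]\cap A$ is small, which proves (B).

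By (A) and (B), a Borel set $A$ is either small or contains some $[\vec T]$ up to a small set. Consider the statement $\forall^{I_\F}x_1\cdots\forall^{I_\F}x_n\ \vec x\notin A$, with the quantifiers in any order. In the first case it is true, since singletons are in $I_\F$. In the second case it is false, since no $[T_k]$ is in $I_\F$. This is the Fubini property.

\emph{Chain condition and bounding for the ideal.} The case $n=1$ shows that every Borel set not in $I_\F$ contains some $[T]$ up to a member of $I_\F$. After shrinking $T$, it contains $[T]$ outright. Borel sets whose intersection is in $I_\F$ give incompatible trees, so $I_\F$ is $\kappa^+$-cc.

Finally, let $B=\bigcup_\eta B_{\xi,\eta}$ be as in the definition of bounding, and take $T\in\F$ with $[T]\subseteq B$. For each $\xi$, the trees $S\in\F$ such that $[S]$ is disjoint from $B$ or contained in a single $B_{\xi,\eta}$ form an open dense set. By $(\dagger)$ there are $S\subseteq T$ in $\F$ and $f\in\kappa^\kappa$ with $[S]\subseteq\bigcup_{\eta<f(\xi)}B_{\xi,\eta}$ for all $\xi$. Thus $I_\F$ is bounding.
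\end{proof}

\section{Concluding remarks and open questions}

At a weakly compact cardinal satisfying the diamond principle above, there is an invariant null ideal, namely Shelah's, and there is a null ideal with the Fubini property, namely $I_\F$. By Theorem \ref{thm:unique}, no null ideal has both properties. Shelah's construction needs no further hypothesis, whereas the construction of $\F$ requires $2^\kappa=\kappa^+$.

\begin{itemize}
\item[\textbf{Question}.] Is it consistent that $\kappa$ is weakly compact and no null ideal on $2^\kappa$ has the Fubini property?
\end{itemize}

By Theorem \ref{thm:game}, the second player has no winning strategy in the bounding game for $I_\F$. In the standard case, Todorcevic proved that a weakly distributive complete Boolean algebra with the $\sigma$-finite chain condition carries a strictly positive continuous submeasure (see \cite{BJ06}), and hence such a strategy. A higher analogue of his theorem would answer the next question negatively.

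\begin{itemize}
\item[\textbf{Question}.] For $\kappa$ inaccessible, can a null ideal have the Fubini property if the nonzero part of its quotient algebra is a union of $\kappa$ linked sets?
\end{itemize}

Finally, we used the Fubini property in more than two variables only in Proposition \ref{prop:limit}.

\begin{itemize}
\item[\textbf{Question}.] Does the planar Fubini property suffice in Theorem \ref{thm:unique} when $\kappa=\kappa^{<\kappa}$ is weakly but not strongly inaccessible?
\end{itemize}

\end{document}
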